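\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rep}{\mathcal R}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{\mathit{SL}}
\DeclareMathOperator{\SU}{\mathit{SU}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}
\title{Hyperbolic constant mean curvature one surfaces:
$n$-noids with prescribed exponents}
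\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Bryant \cite{Bryant} showed that a surface of constant mean curvature one
(CMC-1 surface) in $\mathbb H^3$ is described by a linear differential
equation with holomorphic coefficients. The surface closes up exactly when
the monodromy is unitary. The basic examples are the $n$-noids, the spheres
with $n$ catenoidal ends. Each end has an \emph{exponent} $\theta_j>0$:
intrinsically, it is asymptotic to a flat cone of angle $2\pi\theta_j$. We
ask which exponents occur.

For three ends and irreducible monodromy, the answer was found by Umehara and
Yamada \cite{UY}. Bobenko, Pavlyukevich and Springborn \cite{BPS} obtained
it in the form of linear inequalities, together with explicit formulas, by
integrating the equation in hypergeometric functions; see also
\cite{Daniel, FKKRUY}. For $n\ge4$ the equation has accessory parameters, and
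this method is not available. Surfaces with many ends have been constructed
from symmetric minimal surfaces \cite{RUY97}, by gluing horospheres
\cite{PP}, and numerically \cite{Schmitt}. Pirola \cite{Pirola} realizes any
irreducible unitary monodromy, but with additional punctures and without
completeness. For minimal $n$-noids in $\mathbb R^3$, Kato, Umehara and Yamada
\cite{KUY} solved the analogous problem for almost all flux data. To our
knowledge, the possible exponents of CMC-1 $n$-noids have not been determined
for any $n\ge4$.

In this paper we prove that, for every $n\ge4$, an irreducible $n$-noid with
exponents $\theta_1,\dots,\theta_n>0$ exists if and only if
\begin{equation}\label{main}
  \sum_{j=1}^n|\theta_j-1-k_j|>1
  \quad\text{for all $k\in\Z^n$ with $k_1+\dots+k_n$ odd}
\end{equation}
(Theorem~\ref{t.main}). There is no assumption of genericity, smallness or
symmetry, and the surfaces have no branch points. As a consequence, we find
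the exact infimum of the total absolute curvature of complete CMC-1 surfaces
of genus zero with $n$ ends. This answers a question of Rossman, Umehara and
Yamada \cite{RUYsurvey}. Reducible $n$-noids behave differently. If no
exponent is an integer, their exponents satisfy a non-linear equation, and
for $n=4$ we determine these exponents completely (Theorem~\ref{t.reducible}).
We do not classify the remaining reducible cases.

The necessity of \eqref{main} is a known property of unitary matrices
\cite{Biswas, MP}. The new part is the existence. It is proved by induction,
splitting one end into two. This scheme is taken from the work of Mondello
and Panov \cite{MP} on spherical cone metrics. In place of their surgery we
glue the global spinors of \cite{BPS}. The computation of the monodromy across
the neck is in the spirit of Jimbo \cite{Jimbo}.

\section{The spinor representation and catenoidal ends}

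For column vectors $u,y\in\C^2$ write $[u,y]=\det(u,y)$. We combine the two
spinors $\mathsf P,\mathsf Q$ of \cite{BPS} into one $\C^2$-valued spinor
$v\sqrt{dz}$, with $v=(\mathsf P,-\mathsf Q)^T$, and consider the equation
\begin{equation}\label{ode}
  y'=[v,y]\,v .
\end{equation}
It does not depend on the coordinate $z$, and it is invariant under
$(v,y)\mapsto(Cv,Cy)$ for $C\in\SL(2,\C)$.

\begin{Theorem}[{\cite{Bryant}, \cite[Section 3]{BPS}}]\label{t.BPS}
  Let $v\sqrt{dz}$ be a holomorphic spinor without zeros on a Riemann
  surface. Let $\Psi$ be a fundamental matrix of \eqref{ode} with
  determinant $1$ and monodromy in $\SU(2)$. Then $F=\Psi\Psi^*$ is a
  conformal CMC-1 immersion into $\mathbb H^3$ with metric
  $|\Psi^{-1}v|^4|dz|^2$. Every conformal CMC-1 immersion arises in this way.
\end{Theorem}

\begin{Definition}
  An \emph{$n$-spinor} is a $\C^2$-valued meromorphic spinor on the Riemann
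  sphere with exactly $n$ poles, all simple. The poles are called
  \emph{ends}. An \emph{$n$-noid} is an immersion obtained by
  Theorem~\ref{t.BPS} from an $n$-spinor. It is \emph{irreducible} if its
  monodromy has no invariant line.
\end{Definition}

This is the definition of \cite{BPS}. If $\infty$ is not an end, an
$n$-spinor has the form
\begin{equation*}
  v=\sum_{j=1}^n\frac{v_j}{z-z_j},\qquad v_j\ne0 .
\end{equation*}
Let $w_j$ be the constant term of the Laurent series of $v$ at $z_j$. The
\emph{exponent} $\theta_j$ of this end is defined, up to sign, by
\begin{equation}\label{c}
  \frac{\theta_j^2-1}{4}=c_j=[w_j,v_j]
  =\sum_{k\ne j}\frac{[v_k,v_j]}{z_j-z_k}.
\end{equation}

The substitution
\begin{equation}\label{gauge}
  v=\begin{pmatrix}a/z\\-b\end{pmatrix},\qquad
  y=\begin{pmatrix}z^{-1/2}&0\\0&z^{1/2}\end{pmatrix}\tilde y
\end{equation}
transforms \eqref{ode} into
\begin{equation}\label{B}
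  z\tilde y'=B\tilde y,\qquad
  B=\begin{pmatrix}\frac12+ab&a^2\\-b^2&-\frac12-ab\end{pmatrix}.
\end{equation}
Normalize an end to $z_j=0$, $v_j=e_1$. Then $a,b$ are holomorphic at $0$,
with $a(0)=1$ and $b(0)=c_j$. So \eqref{B} is Fuchsian there. The matrix
$B(0)$ has the eigenvalues $\pm\theta_j/2$, and its eigenvectors have
non-zero first component. By the method of Frobenius, if
$\theta_j\notin\{0,-1,-2,\dots\}$, the solutions of \eqref{ode} of the form
\begin{equation}\label{line}
  (z-z_j)^{(\theta_j-1)/2}\times\text{holomorphic}
\end{equation}
form a line $\ell_j$, which depends holomorphically on the spinor. Their
leading coefficient is proportional to $v_j$. The local monodromy acts on
$\ell_j$ by the factor
\begin{equation*}
  \lambda(\theta_j)=e^{i\pi(\theta_j-1)} .
\end{equation*}

For an $n$-noid, unitarity forces $\theta_j$ to be real. It also forces
$\theta_j\ne0$, since otherwise $B(0)$ is a Jordan block. We then take
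$\theta_j>0$. The metric is asymptotic to a multiple of
$|z-z_j|^{-2\theta_j-2}|dz|^2$. Hence $n$-noids are complete, and by the
Gauss--Bonnet formula their total absolute curvature is
\begin{equation}\label{TA}
  \int|K|\,dA=2\pi\Bigl(n-2+\sum_j\theta_j\Bigr).
\end{equation}
The value $\theta_j=1$, which belongs to a horospherical end, is allowed
throughout.

\section{$n$-noids. Framed monodromy}\label{s.framed}

A \emph{marking} of an $n$-spinor consists of a base point and disjoint arcs
from it to the ends, in the cyclic order for which the corresponding
monodromy matrices satisfy $M_1\cdots M_n=I$. Choose a marking, a basis of
solutions at the base point, and signs of the exponents such that
$\theta_j\notin\{0,-1,\dots\}$. Continuation along the arcs makes $\ell_j$ a
line in $\C^2$. We call $\rho=(M_j,\ell_j,\theta_j)_{j=1}^n$ the
\emph{framed monodromy}.

Let $\Rep_n$ be the set of all $\rho=(M_j,\ell_j,\theta_j)_{j=1}^n$, with
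$M_j\in\SL(2,\C)$ and $\theta_j\in\C\setminus\{0,-1,\dots\}$, such that
\begin{equation*}
  M_j|_{\ell_j}=\lambda(\theta_j),\qquad M_1\cdots M_n=I,
\end{equation*}
and at least one $\theta_j$ is not an integer. The triples $(M,\ell,\theta)$
form a complex $3$-manifold, on which $M$ is a local coordinate where
$\theta\notin\Z$. So if $\theta_k\notin\Z$, the triples with $j\ne k$ are
local coordinates on $\Rep_n$. Thus $\Rep_n$ is a complex manifold of
dimension $3n-3$. We call $\rho$ \emph{unitary} if all $M_j\in\SU(2)$.

\begin{Definition}
  A point $\rho\in\Rep_n$ is \emph{attained} if there is a holomorphic
  family of $n$-spinors, with bases of solutions and continuously varying
  markings, which is parametrized by the points $\rho'$ of a neighborhood of
  $\rho$ and has framed monodromy $\rho'$. It is attained \emph{without
  zeros} if these spinors have no zeros. A real vector $\theta$ is
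  \emph{attainable} (without zeros) if some irreducible unitary $\rho$ with
  exponents $\theta$ is attained (without zeros).
\end{Definition}

The attained points form an open set, which is invariant under conjugation.
A change of marking conjugates the pairs $(M_j,\ell_j)$ by words in the
$M_k$, and it can produce any order of the ends. If $\theta_j\notin\Z$, a
change of its sign replaces $\ell_j$ by the other eigenline. Hence
attainability is not affected by permutations, or by changing the signs of
non-integer exponents.

We will use the following standard fact. Suppose that $M_1,\dots,M_k$
generate an irreducible subgroup of $\SU(2)$ or of $\SL(2,\C)$. Then
\emph{the product map, from the product of their conjugacy classes to the
group, is a submersion at $(M_1,\dots,M_k)$}. Indeed, after right translation,
the $j$-th factor contributes the image of
\begin{equation}\label{planes}
  \Ad(M_1\cdots M_{j-1})\,(1-\Ad M_j).
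\end{equation}
A vector which is orthogonal to all these images for the Killing form
commutes with $M_1$, then with $M_2$, and so on. So it vanishes.

For real $\theta$ put
\begin{equation*}
  D(\theta)=\min\Bigl\{\sum_j|\theta_j-1-k_j|\;:\;k\in\Z^n,\
  \sum_jk_j\text{ odd}\Bigr\}.
\end{equation*}
Condition \eqref{main} reads $D(\theta)>1$. The function $D$ is even in each
variable. Choose the signs so that $\theta_j-1=k_j+\delta_j$ with $k_j\in\Z$
and $0\le\delta_j\le\frac12$, and put $K=\sum k_j$. Then
\begin{equation}\label{D}
  D(\theta)=
  \begin{cases}
    \sum\delta_j&\text{if $K$ is odd},\\
    \sum\delta_j+1-2\max\delta_j&\text{if $K$ is even}.
  \end{cases}
\end{equation}
In particular, $D(\theta)>1$ implies that at least three exponents are not
integers.

\begin{Lemma}[\cite{Biswas, MP}]\label{l.necessary}
  The exponents of an $n$-noid satisfy $D(\theta)\ge1$. If it is
  irreducible, then $D(\theta)>1$.
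\end{Lemma}

\begin{proof}
  Regard $\SU(2)$ as the unit $3$-sphere, and let $\sum k_j$ be odd. The
  matrix $(-1)^{k_j}M_j$ has distance at most $\pi|\theta_j-1-k_j|$ from $I$.
  The partial products of these matrices are the vertices of a broken
  geodesic from $I$ to $-I$. Its length is at least $\pi$. If the length is
  $\pi$, the broken geodesic lies in a one-parameter subgroup, and the $M_j$
  commute.
\end{proof}

\section{Trinoids. Elementary solutions}

Spinors with three ends are the building blocks of the construction.

\begin{Lemma}\label{l.three}
  Any three numbers different from $\pm1$ are the exponents of a $3$-spinor.
  A $3$-spinor with framed monodromy $\rho\in\Rep_3$ belongs to a holomorphic
  family parametrized by the three exponents. If the stabilizer of $\rho$ in
  $\SL(2,\C)$ is finite, then $\rho$ is attained.
\end{Lemma}

\begin{proof}
  Fix the ends. By \eqref{c}, $(c_1,c_2,c_3)$ is an invertible linear
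  function of the three minors of the matrix $(v_1,v_2,v_3)$. The map from
  $2\times3$ matrices to their minors is surjective, and it is a submersion
  where the minors do not all vanish. This proves the first two statements.
  Varying the exponents and changing the basis by $\SL(2,\C)$, we get a
  holomorphic map from a $6$-dimensional manifold to $\Rep_3$. Its
  differential is injective, because the exponents are functions on $\Rep_3$
  and the stabilizer is finite. So it is locally invertible.
\end{proof}

Equation \eqref{ode} can be integrated by a quadrature for the following
spinors. Let
\begin{equation}\label{elementary}
  \kappa_j=\frac{\theta_j+1}{2},\quad
  \chi=\prod_j(z-z_j)^{\kappa_j},\quad
  \phi=\frac{\chi'}{\chi},\quad
  v=\phi\begin{pmatrix}z\\1\end{pmatrix}-e_1 .
\end{equation}
Substitution shows that
\begin{equation}\label{solutions}
  y=\frac1\chi\begin{pmatrix}z\\1\end{pmatrix},\qquad
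  u=\chi e_1-g\,y,\quad\text{where } g'=(\chi')^2,
\end{equation}
are solutions with $[u,y]=1$. Since $[v,y]=-1/\chi$, the spinor has no zeros
in $\C$. At $z_j$ we have $v_j=\kappa_j(z_j,1)^T$ and
$w_j\equiv(\kappa_j-1)e_1$ modulo $v_j$. So $c_j=\kappa_j(\kappa_j-1)$, and
the exponent is $\theta_j$.

\begin{Definition}
  Let $\theta_1,\theta_2,\mu$ be real numbers with
  \begin{equation}\label{range}
    \theta_1\notin\Z,\qquad\theta_2\notin\{0,-1,\dots\},\qquad
    \mu>0,\qquad\mu\ne1 .
  \end{equation}
  We call $(\theta_1,\theta_2;\mu)$ a \emph{splitting triple} if there is a
  $3$-spinor without zeros with these exponents, such that its three lines
  are distinct and the line of the third end is invariant under the monodromy.
\end{Definition}

This property of a $3$-spinor does not depend on the marking, because a
simple arc joining the first two ends is unique up to isotopy. The action of
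the monodromy on the invariant line gives
$\lambda(\theta_1)\lambda(\theta_2)=\lambda(\mu)$.

\begin{Lemma}\label{l.triples}
  A triple satisfying \eqref{range} is a splitting triple if
  \begin{description}
    \item[(i)] $\mu=\theta_1+\theta_2+1$, or
    \item[(ii)] $\theta_2$ is a positive integer and
      $\mu=\theta_1-\theta_2-1$.
  \end{description}
\end{Lemma}

\begin{proof}
  (i) Use \eqref{elementary} with $\chi=z^{\kappa_1}(1-z)^{\kappa_2}$. Put
  $\kappa=\kappa_1+\kappa_2=(\mu+1)/2$. At infinity,
  $v=(\kappa-1)e_1+(\kappa_2,\kappa)^T/z+\dots$. This is a third end, with
  $c=\kappa(\kappa-1)$ and hence with exponent $\mu$. The solution $y$
  behaves like $(1/z)^{(\mu-1)/2}$ there. So it spans the line of this end,
  which is therefore invariant.

  Let $g_1$ and $g_2$ be the primitives of $(\chi')^2$ obtained by termwise
  integration at $0$ and at $1$. The corresponding solutions $u$ in
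  \eqref{solutions} span $\ell_1$ and $\ell_2$, and they are independent of
  $y$. For $\Re\theta_1,\Re\theta_2>0$ we have, on the interval $(0,1)$,
  \begin{align*}
    g_1-g_2&=\int_0^1z^{\theta_1-1}(1-z)^{\theta_2-1}
      \bigl(\kappa_1(1-z)-\kappa_2z\bigr)^2dz\\
    &=\kappa_1\kappa_2\,(\theta_1+\theta_2)\,
      \frac{\Gamma(\theta_1)\Gamma(\theta_2)}{\Gamma(\theta_1+\theta_2+2)} .
  \end{align*}
  By analytic continuation, the last expression equals $g_1-g_2$ for all
  $\theta_1,\theta_2\notin\{0,-1,\dots\}$. It is non-zero by \eqref{range}.
  Hence $\ell_1\ne\ell_2$.

  (ii) Take the spinor of part (i) for the triple $(\mu,\theta_2;\theta_1)$.
  The monodromy around $z=1$ has two distinct eigenlines and the double
  eigenvalue $\lambda(\theta_2)=\pm1$. So it is $\pm I$, and the line of the
  end $z=0$ is invariant.
\end{proof}

\begin{Remark}
  The proof of (ii) exhibits reducible trinoids with exponents
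  $(\theta,l,\theta+l+1)$, where $l$ is a positive integer. An example is
  $(\frac12,2,\frac72)$. It does not satisfy condition $(\mathrm C_1)$ in the
  classification stated in \cite{FKKRUY}. We therefore make no use of that
  classification, and prove directly what we need about reducible $3$-spinors.
\end{Remark}

\section{$n$-noids. Splitting an end}

An end with exponent $\mu$ can be replaced by two nearby ends, by attaching a
small copy of the $3$-spinor of a splitting triple. The next proposition
describes the monodromies obtained in this way. No unitarity or
irreducibility is assumed, and $\mu$ may be an integer.

\begin{Proposition}\label{p.split}
  Let $n\ge4$ and $\rho=(M_j,\ell_j,\theta_j)_{j=1}^n\in\Rep_n$, with
  $\ell_1=\ell_2=:\ell_0$ and with $\theta_k\notin\Z$ for some $k\ge3$. Let
  $(\theta_1,\theta_2;\mu)$ be a splitting triple, and suppose that
  \begin{equation*}
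    \rho^+=\bigl((M_1M_2,\ell_0,\mu),(M_3,\ell_3,\theta_3),\dots,
    (M_n,\ell_n,\theta_n)\bigr)\in\Rep_{n-1}
  \end{equation*}
  is attained (without zeros). Then every $\rho'\in\Rep_n$ which is
  sufficiently close to $\rho$ and has $\ell_1'\ne\ell_2'$ is attained
  (without zeros).
\end{Proposition}

We postpone the proof to Appendix~\ref{a.proof} and turn to unitary
monodromy. The end to be split always has the index $0$.

\begin{Lemma}\label{l.unitary}
  Let $n\ge4$ and let $(\theta_1,\theta_2;\mu)$ be a splitting triple. Let
  $\rho^+\in\Rep_{n-1}$ be unitary with exponents
  $(\mu,\theta_3,\dots,\theta_n)$, and suppose that its line $\ell_0$ is not
  invariant. If $\rho^+$ is attained (without zeros), then
  $(\theta_1,\dots,\theta_n)$ is attainable (without zeros).
\end{Lemma}

The condition on $\ell_0$ holds in particular if $\rho^+$ is irreducible.

\begin{proof}
  Let $M_1\in\SU(2)$ act on $\ell_0$ by $\lambda(\theta_1)$. Put
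  $M_2=M_1^{-1}M_0$ and $\ell_1=\ell_2=\ell_0$. This defines a unitary
  $\rho\in\Rep_n$. It is irreducible, since the only eigenlines of $M_1$ are
  $\ell_0$ and $\ell_0^\perp$. Some $M_k$ with $k\ge3$ is not $\pm I$, so
  $\theta_k\notin\Z$. By Proposition~\ref{p.split}, it suffices to separate
  $\ell_2$ from $\ell_1$ by an arbitrarily small unitary deformation with
  fixed exponents.

  If $\theta_2\in\Z$, then $M_2=\pm I$ and $\ell_2$ can be moved freely.
  Otherwise, keep $M_1$ fixed and let $M_2,\dots,M_n$ vary in their conjugacy
  classes in $\SU(2)$. They generate an irreducible group, so the equation
  $M_2\cdots M_n=M_1^{-1}$ defines a manifold. Its tangent space is the
  kernel of the differential of the product. The factors $M_2$ and $M_k$
  contribute two planes \eqref{planes} in a $3$-dimensional space, and these
  have a common line. So there is a tangent vector along which $M_2$, and
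  hence $\ell_2$, moves.
\end{proof}

One family of quadruples cannot be reached from irreducible trinoids by
splitting. We obtain it from reducible $3$-spinors.

\begin{Lemma}\label{l.exceptional}
  Let $\theta_1,\dots,\theta_4$ be real non-integers with
  $\cos\pi\theta_j=\epsilon_j\gamma$, where $\epsilon_j=\pm1$ and
  $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1$. Then $\theta$ is attainable.
\end{Lemma}

\begin{proof}
  Write $\lambda_j=\lambda(\theta_j)$. We will choose the order and the signs
  so that $\theta_1+\theta_2>0$, and put $\mu=\theta_1+\theta_2+1$. By
  Lemma~\ref{l.triples}, $(\theta_1,\theta_2;\mu)$ is a splitting triple. Let
  $\rho^+$ be the framed monodromy of a $3$-spinor with exponents
  $(\mu,\theta_3,\theta_4)$.

  We first show that $\theta$ is attainable in the following situation:
  \begin{itemize}
    \item[$(*)$] $M_3$ and $M_4$ do not commute, and they act on $\ell_0$ by
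      $\epsilon\lambda_2^{-1}$ and $\epsilon\lambda_1^{-1}$, respectively,
      for some $\epsilon=\pm1$.
  \end{itemize}
  Here $M_3$ and $M_4$ have three distinct eigenlines in all. So the
  stabilizer of $\rho^+$ is finite, and $\rho^+$ is attained by
  Lemma~\ref{l.three}. In a suitable basis, $\ell_0=\C e_1$, the matrix $M_3$
  is diagonal, and $M_4=M_4(0)$, where
  \begin{equation*}
    M_4(s)=R_s\Lambda R_s^{-1},\qquad
    R_s=\begin{pmatrix}1&1\\-s^2&1\end{pmatrix},\qquad
    \Lambda\text{ diagonal}.
  \end{equation*}
  The matrices
  \begin{equation*}
    \epsilon M_4(s)^{-1},\quad\epsilon M_3^{-1},\quad M_3,\quad M_4(s)
  \end{equation*}
  define a curve $\rho_s\in\Rep_4$ with exponents $\theta$, and with
  $\ell_1=\C R_se_1$, $\ell_2=\C e_1$. Proposition~\ref{p.split} applies to
  $\rho_0$. So $\rho_s$ is attained for small $s>0$. It is irreducible.
  Conjugation by $\diag(s,1)$ makes it unitary, because it turns $R_s$ into a
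  multiple of a rotation. Thus $\theta$ is attainable.

  Suppose that all $|\theta_j|$ are equal. Take all $\theta_j$ positive, and
  let $\rho^+$ come from the $3$-spinor of the splitting triple
  $(\theta_3,\theta_4;\mu)$. Then $(*)$ holds with $\epsilon=1$.

  Otherwise we may assume $|\theta_1|\ne|\theta_2|$, and choose the signs so
  that $\theta_1+\theta_2$ is a positive integer. Then
  $\lambda_0:=\lambda(\mu)=\lambda_1\lambda_2=\pm1$ and
  $\cos\pi\theta_2=\lambda_0\cos\pi\theta_1$. Take any $3$-spinor with
  exponents $(\mu,\theta_3,\theta_4)$. The hypothesis gives
  $\trace M_4=\lambda_0\trace M_3$. In a basis with $\ell_0=\C e_1$,
  \begin{equation*}
    M_0=\lambda_0\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
    \trace M_4=\trace M_0M_3=\lambda_0\bigl(\trace M_3+x\,(M_3)_{21}\bigr).
  \end{equation*}
  Hence $x\,(M_3)_{21}=0$.

  Let $(M_3)_{21}\ne0$. Then $M_0=\pm I$ and $M_4=\pm M_3^{-1}$, so $\rho^+$
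  is unitary in a suitable basis. Its stabilizer fixes $\ell_0$ and the two
  eigenlines of $M_3$, so it is finite. Lemmas~\ref{l.three}
  and~\ref{l.unitary} show that $\theta$ is attainable.

  Let $(M_3)_{21}=0$. Then $\ell_0$ is invariant. The eigenvalue of $M_4$ on
  it is $\pm\lambda_1^{-1}$ or $\pm\lambda_2^{-1}$, and its product with the
  eigenvalue of $M_3$ is $(\lambda_1\lambda_2)^{-1}$. After possibly
  interchanging $\theta_1$ and $\theta_2$, the eigenvalues are as in $(*)$.
  It remains to show that $M_3$ and $M_4$ do not commute. If they do, we may
  assume that they are diagonal. Deform the spinor to the exponents
  $(\mu+s,\theta_3,\theta_4)$, with a holomorphic basis in which
  $\ell_0=\C e_1$. The off-diagonal entries of $M_3$ and $M_4$ are $O(s)$.
  Each of these matrices has two distinct constant eigenvalues, so its
  diagonal entries are constant up to $O(s^2)$. The same then holds for
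  $(M_3M_4)_{11}=\lambda(\mu+s)^{-1}$, which is false.
\end{proof}

\begin{Proposition}\label{p.attainable}
  If $n\ge3$, $\theta_1,\dots,\theta_n>0$ and $D(\theta)>1$, then $\theta$ is
  attainable.
\end{Proposition}

\begin{proof}
  Let $n=3$. No exponent is an integer. The condition $D(\theta)>1$ says that
  the numbers $\pi\dist(\theta_j-1,2\Z)$ satisfy the strict triangle
  inequalities and have sum less than $2\pi$. So they are the sides of a
  non-degenerate geodesic triangle in $\SU(2)$. This gives an irreducible
  unitary triple with product $I$ and traces $2\cos\pi(\theta_j-1)$. An
  irreducible triple in $\SL(2,\C)$ with product $I$ is determined up to
  conjugation by its traces, and irreducibility can be read off from them.
  So this triple is the monodromy of a $3$-spinor with exponents $\theta$,
  and Lemma~\ref{l.three} applies.

  For $n\ge4$ we use induction. If some exponent is an integer, number the
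  ends so that $\theta_1\notin\Z$ and $\theta_2\in\Z$, and put
  $\mu=\theta_1+\theta_2+1$. Then
  $D(\mu,\theta_3,\dots,\theta_n)=D(\theta)$ by \eqref{D}, and
  Lemmas~\ref{l.triples} and~\ref{l.unitary} apply.

  Now let no exponent be an integer. Choose the order and the signs so that
  \begin{equation*}
    \theta_j-1=k_j+\delta_j,\qquad0<\delta_1\le\dots\le\delta_n\le\tfrac12,
  \end{equation*}
  with $\theta_j>0$ whenever $\delta_j=\frac12$. Then $\theta_1+\theta_2\ne0$.
  Put $\mu=|\theta_1+\theta_2|+1$. Either $(\theta_1,\theta_2;\mu)$ or
  $(-\theta_1,-\theta_2;\mu)$ is a splitting triple. The number
  $D'=D(\mu,\theta_3,\dots,\theta_n)$ is the $\ell^1$-distance from
  \begin{equation*}
    x=(\delta_1+\delta_2,\delta_3,\dots,\delta_n)\in[0,1]^{n-1}
  \end{equation*}
  to the vertices of the cube whose coordinate sum has the parity of $K+1$.
  The vertex with ones in the set of positions $J$ has the distance
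  $\sum\delta_j+\sum_{i\in J}(1-2x_i)$. The terms $1-2x_i$ after the first
  are non-negative and non-increasing. So only the first and the last
  position need to be considered, and $D'=\min\{D(\theta),1+e\}$, where
  \begin{equation*}
    e=\begin{cases}
      (1-\delta_1-\delta_n)+(\delta_3-\delta_2)+\sum_{j=4}^{n-1}\delta_j
        &\text{if $K$ is odd},\\[2pt]
      (\delta_3-\delta_1)+(\delta_4-\delta_2)+\sum_{j=5}^{n}\delta_j
        &\text{if $K$ is even}.
    \end{cases}
  \end{equation*}
  If $e>0$, we conclude by induction and Lemma~\ref{l.unitary}. If $e=0$,
  then $n=4$, all $\delta_j$ are equal, and either $K$ is even or all
  $\delta_j=\frac12$. This case is covered by Lemma~\ref{l.exceptional}.
\end{proof}

\section{$n$-noids. Moduli}

To obtain immersions, we must exclude zeros of the spinor. Let all ends be
finite and write $v=p/q$, where $q=\prod(z-z_j)$ and $p$ is a vector of
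polynomials of degree at most $n-1$. The Wronskian $W=[p,p']=q^2[v,v']$ has
degree at most $2n-4$, and
\begin{equation}\label{W}
  W(z_j)=-c_j\,q'(z_j)^2,\qquad j=1,\dots,n .
\end{equation}
We regard $W$ as a binary form of degree $2n-4$. A zero of the spinor, finite
or not, is a multiple root of $W$.

If $n=3$ and the spinor has a zero, then $W$ is the square of a polynomial of
degree at most one. The residue theorem for $\sqrt W\,dz/q$ gives
\begin{equation}\label{branch}
  \sqrt{c_1}\pm\sqrt{c_2}\pm\sqrt{c_3}=0
\end{equation}
for some choice of signs. This is the exceptional case of \cite{UY}. It has
no analogue for more ends.

\begin{Lemma}\label{l.zeros}
  Let $n\ge4$ and let no $\theta_j$ be an integer. If $\theta$ is attainable,
  then it is attainable without zeros.
\end{Lemma}

\begin{proof}
  Let $\rho$ be irreducible, unitary and attained, with exponents $\theta$.
  Let $U$ be a small connected neighborhood of $\rho$ among the points of
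  $\Rep_n$ with these exponents. By the submersion property of
  Section~\ref{s.framed}, $U$ is a complex manifold of dimension $2n-3$.
  Normalize the corresponding spinors so that all ends are finite and
  $z_1,z_2,z_3$ are constant. We get a holomorphic map from $U$ to the
  manifold $\mathcal Q$ of all $(z_4,\dots,z_n,W)$ satisfying \eqref{W}. The
  dimension of $\mathcal Q$ is $2n-6$.

  The fibers of this map have dimension at most $3$. Indeed, the Wronskian
  defines a morphism from the Grassmannian of pencils of polynomials to a
  projective space. It is given by linear forms in the Pl\"ucker coordinates
  without common zero, so it is finite. Hence the ends and $W$ determine
  finitely many $\SL(2,\C)$-orbits of spinors. Each spinor has countably many
  markings up to isotopy. So a fiber lies in countably many conjugacy classes.

  The forms $W$ with a multiple root define a subset of $\mathcal Q$ of
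  dimension at most $2n-7$. To see this, let $W$ satisfy \eqref{W}. It is
  prime to $q$, since $c_j\ne0$. Take $R$ of degree $n-4$ prime to $W$. Then
  $W+sqR$ satisfies \eqref{W}, and it has simple roots for all but finitely
  many $s$.

  Since $(2n-7)+3<2n-3$, the discriminant of $W$ does not vanish identically
  on $U$. The unitary points of $U$ are the fixed points of the
  antiholomorphic involution $M_j\mapsto(M_j^*)^{-1}$. They form a totally
  real submanifold of maximal dimension. So the discriminant is non-zero at
  one of them.
\end{proof}

\begin{Theorem}\label{t.main}
  Let $n\ge4$ and $\theta_1,\dots,\theta_n>0$. An irreducible $n$-noid with
  these exponents exists if and only if $D(\theta)>1$. In this case there is
  a family of such $n$-noids which depends on $2n-6$ real parameters and
  contains each congruence class at most countably often.
\end{Theorem}

\begin{proof}
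  Necessity is Lemma~\ref{l.necessary}. Let $D(\theta)>1$. By
  Theorem~\ref{t.BPS}, existence follows if $\theta$ is attainable without
  zeros.

  Let $\theta_1\le\dots\le\theta_m$ be the non-integer exponents, so $m\ge3$,
  and put $N=\sum_{j>m}(\theta_j+1)$. Let $\theta^{(i)}$ be the $m$-tuple
  $(\theta_1,\dots,\theta_m)$ with $\theta_i$ replaced by $\theta_i+N$. By
  \eqref{D}, $D(\theta^{(i)})=D(\theta)$. So $\theta^{(i)}$ is attainable by
  Proposition~\ref{p.attainable}. If it is attainable without zeros, then so
  is $\theta$: split off the integer exponents one at a time, using
  Lemma~\ref{l.unitary} and Lemma~\ref{l.triples}(i). For $m\ge4$,
  Lemma~\ref{l.zeros} now finishes the argument.

  Let $m=3$, so that $N\ge2$. We are done unless both $\theta^{(1)}$ and
  $\theta^{(3)}$ satisfy \eqref{branch}. Three non-zero real numbers which
  satisfy \eqref{branch} have the same sign. Hence
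  $\theta_1,\theta_2,\theta_3>1$. With $s(x)=\sqrt{x^2-1}$, the relation for
  $\theta^{(3)}$ must be
  \begin{equation*}
    s(\theta_3+N)=s(\theta_1)+s(\theta_2).
  \end{equation*}
  Then $s(\theta_3)-s(\theta_2)<s(\theta_1+N)$, so the relation for
  $\theta^{(1)}$ must be
  \begin{equation*}
    s(\theta_1+N)=s(\theta_2)+s(\theta_3)\ge s(\theta_3+N).
  \end{equation*}
  Thus $\theta_1=\theta_2=\theta_3=x$ and $(x+N)^2=4x^2-3$. In particular,
  $x>N$. The triple $(x-N,x,x)$ has the same value of $D$, so it is
  attainable. It does not satisfy \eqref{branch}, since $(x-N)^2$ is neither
  $1$ nor $4x^2-3$. So it is attainable without zeros. We split off the
  integer exponents from it by Lemma~\ref{l.unitary} and
  Lemma~\ref{l.triples}(ii).

  We have found an irreducible unitary $\rho$ with exponents $\theta$ which
  is attained without zeros. All nearby unitary points with these exponents
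  also give irreducible $n$-noids. At such a point $M_j$ is determined by
  $\ell_j\in\mathbb{CP}^1$. By the submersion property, these points form a
  real manifold of dimension $2n-3$, and their conjugacy classes form one of
  dimension $2n-6$. An $n$-noid determines this conjugacy class up to the
  countably many choices of a marking.
\end{proof}

For $n=3$ and $\theta_j=2\sqrt{d_j}$, the condition $D(\theta)>1$ is the
unitarizability criterion of \cite[Section 7]{BPS}. In that case the
exponents with \eqref{branch} must be removed to obtain immersions
\cite{UY}. Theorem~\ref{t.main} shows that nothing has to be removed for
$n\ge4$.

Mondello and Panov \cite{MP} prove that a sphere carries a metric of
curvature $1$ with cone angles $2\pi\theta_j$ and non-coaxial holonomy if and
only if $D(\theta)>1$ and $\sum(\theta_j-1)>-2$. The second condition is
absent for $n$-noids. For example, all exponents may be equal to $\frac12$,
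for any $n\ge4$.

\begin{Corollary}
  Let $n\ge4$ and $D(\theta)>1$, and let no $\theta_j>0$ be an integer. Let
  $\mathcal M$ be the manifold of conjugacy classes of irreducible
  $(M_1,\dots,M_n)\in\SU(2)^n$ with $M_1\cdots M_n=I$ and
  $\trace M_j=-2\cos\pi\theta_j$. The monodromies of marked $n$-noids with
  exponents $\theta$ contain an open subset of $\mathcal M$ of full measure.
\end{Corollary}

\begin{proof}
  The classes attained without zeros form a non-empty open set, which is
  invariant under the pure mapping class group of the punctured sphere. By
  Goldman's theorem \cite{Goldman}, this group acts ergodically on
  $\mathcal M$ with its symplectic measure.
\end{proof}

A complete CMC-1 immersion of genus zero with $n$ ends has total absolute
curvature greater than $2\pi(n-2)$, and at least $2\pi(n-1)$ if $n$ is odd
\cite[(4.1) and Theorem 4.1]{RUY03}. Rossman, Umehara and Yamada
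\cite[Section 2]{RUYsurvey} asked whether the first bound can be improved for
even $n\ge4$, and gave numerical evidence that it cannot for $n=4$. Both
bounds are sharp.

\begin{Corollary}
  Let $n\ge4$. The infimum of the total absolute curvature of complete CMC-1
  immersions of genus zero with $n$ ends is $2\pi(n-2)$ for even $n$, and
  $2\pi(n-1)$ for odd $n$.
\end{Corollary}

\begin{proof}
  Let $\epsilon>0$ be small. For even $n$ take all $\theta_j=\epsilon$, so
  that $D(\theta)=1+(n-2)\epsilon$. For odd $n$ take all
  $\theta_j=(1+\epsilon)/n$, so that $D(\theta)=1+\epsilon$. Now apply
  Theorem~\ref{t.main} and \eqref{TA}.
\end{proof}

\section{$n$-noids. Reducible monodromy}

By Lemma~\ref{l.necessary} and Theorem~\ref{t.main}, the existence of an
$n$-noid with $n\ge4$ and given exponents is decided unless $D(\theta)=1$. In
that case the $n$-noid would have to be reducible, and a non-linear condition
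appears.

\begin{Theorem}\label{t.reducible}
  Let $n\ge3$ and let no $\theta_j$ be an integer. If there is a reducible
  $n$-noid with exponents $\theta$, then the signs of the $\theta_j$ can be
  chosen so that
  \begin{equation}\label{reducible}
    \sum_j\theta_j=\sum_j\frac1{\theta_j}=2d-n,\qquad
    d\in\{1,\dots,n-1\}\setminus\{2,n-2\}.
  \end{equation}
  For $n=4$ this condition is also sufficient.
\end{Theorem}

\begin{proof}
  The monodromy of a reducible $n$-noid is diagonal in a basis $y^+,y^-$. Let
  all ends be finite. Choose the signs so that $y^-$ spans every $\ell_j$,
  and define $\kappa_j$ and $\chi$ by \eqref{elementary}. Up to constant
  factors,
  \begin{equation*}
    y^\pm=(z-z_j)^{s_\pm}\bigl(v_j+(z-z_j)y_1^\pm+\dots\bigr),\qquad
    s_+=-\kappa_j,\quad s_-=\kappa_j-1 .
  \end{equation*}
  By \eqref{ode}, $[v,y^\pm]$ has the leading term $s_\pm(z-z_j)^{s_\pm}$.
  This gives $[v_j,y_1^\pm]=s_\pm-c_j$ and $[y^+,y^-]=s_--s_+=\theta_j$. So
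  the single-valued differential
  \begin{equation*}
    \frac{[v,y^+]\,[v,y^-]}{[y^+,y^-]}\,dz
  \end{equation*}
  has the residue $s_+s_-/\theta_j=(\theta_j^{-1}-\theta_j)/4$ at $z_j$. It
  has no other poles, and the first equation in \eqref{reducible} follows.

  The vector $f=\chi y^+$ is entire and nowhere zero. Since $y^+$ is
  holomorphic and non-zero at infinity, $f$ is a polynomial of degree
  $d=\sum\kappa_j$. Thus $\sum\theta_j=2d-n$. Equation \eqref{ode} gives
  $[f,f']=-[v,f]^2$. This is not identically zero, since $y^+$ is not
  constant. Hence $d\ge1$, and all zeros of $[f,f']$ have even order. A
  rational map of degree $2$ has two simple critical points, so $d\ne2$. The
  same argument for $y^-$ gives $n-d\ge1$ and $n-d\ne2$.

  Conversely, let $n=4$ and assume \eqref{reducible}. Reversing all signs if
  necessary, we have $d=1$. Then $\sum\kappa_j=\sum\kappa_j/\theta_j=1$, and
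  \eqref{elementary} is a $4$-spinor without zeros, also at infinity. Put
  \begin{equation*}
    R=\sum_j\frac{\kappa_j^2}{\theta_j(z-z_j)},\qquad
    s_{jk}=\kappa_j\kappa_k\Bigl(\frac1{\theta_j}+\frac1{\theta_k}\Bigr).
  \end{equation*}
  We have $\sum_{k\ne j}s_{jk}=0$ for every $j$. Hence $s_{12}=s_{34}$,
  $s_{13}=s_{24}$ and $s_{14}=s_{23}$, and
  \begin{align*}
    R'+2\phi R-\phi^2&=\sum_{j<k}\frac{s_{jk}}{(z-z_j)(z-z_k)}\\
    &=\frac{s_{12}(z_1-z_3)(z_2-z_4)+s_{13}(z_1-z_2)(z_3-z_4)}
    {\prod_j(z-z_j)} .
  \end{align*}
  No $s_{jk}$ vanishes. For instance, $s_{12}=0$ would give
  $\theta_3+\theta_4=\theta_3^{-1}+\theta_4^{-1}=-2$, and so
  $\theta_3=\theta_4=-1$. Therefore $-s_{13}/s_{12}\notin\{0,1,\infty\}$, and
  there are four distinct points $z_j$ for which the numerator vanishes. For
  these points we can take $g=\chi^2R$ in \eqref{solutions}. Then the
  monodromy in the basis $u,y$ is diagonal and unitary.
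\end{proof}

Theorems~\ref{t.main} and~\ref{t.reducible} together determine all
quadruples of non-integers which are the exponents of a fournoid. Both
\begin{equation*}
  \bigl(\tfrac34,\tfrac{15}8,\tfrac{15}8,\tfrac52\bigr)\qquad\text{and}\qquad
  \bigl(\tfrac34,\tfrac34,\tfrac34,\tfrac14\bigr)
\end{equation*}
have $D(\theta)=1$. The first quadruple satisfies \eqref{reducible} with the
signs $(-,-,-,+)$, so it belongs to a fournoid. The second does not satisfy
\eqref{reducible} for any signs. Thus the word ``irreducible'' cannot be
omitted from Theorem~\ref{t.main}, whether the inequality is taken to be
strict or not.

\appendix
\section{A normal form on the neck}

The following lemma is a normal form of Poincar\'e--Dulac type. Let $\mu>0$,
and put
\begin{equation*}
  S=\diag(\mu/2,-\mu/2),\qquad\mathcal D=z\partial_z-w\partial_w .
\end{equation*}

\begin{Lemma}\label{l.neck}
  Let $B(z,w,t)$ be a trace-free $2\times2$ matrix which is holomorphic near
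  $(0,0,t_0)$, and let $B(0,0,t_0)$ be conjugate to $S$. Then there is an
  invertible matrix $H(z,w,t)$, holomorphic near $(0,0,t_0)$, such that
  \begin{equation}\label{normal}
    \mathcal DH=BH-H(S+N),\qquad
    N=\begin{pmatrix}\delta&\alpha z^\mu\\ \beta w^\mu&-\delta\end{pmatrix}.
  \end{equation}
  Here $\alpha,\beta,\delta$ are holomorphic functions of $(t,zw)$, with
  $\delta(t_0,0)=0$. If $\mu\notin\Z$, then $\alpha=\beta=0$.
\end{Lemma}

\begin{proof}
  After a constant conjugation, $B=S+E$ with $E(0,0,t_0)=0$. We work in the
  Banach algebra of matrix power series $\sum K_{ij}z^iw^j$ with the norm
  $\sum|K_{ij}|r^{i+j}$, where $|K_{ij}|$ is the sum of the moduli of the
  entries. For small $r$ and for $t$ near $t_0$, the norm of $E$ is as small
  as we like. With $H=I+K$, the equation is
  \begin{equation*}
    \mathcal DK-(SK-KS)+N=E+EK-KN .
  \end{equation*}
  The operator $K\mapsto\mathcal DK-(SK-KS)$ multiplies the monomial $z^iw^j$
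  by $i-j$ on the diagonal, by $i-j-\mu$ in the upper right entry, and by
  $i-j+\mu$ in the lower left entry. Let $\Pi$ be the projection onto the
  monomials with multiplier zero. Let $\mathcal G$ annihilate these, and
  divide all others by their multipliers. Both operators are bounded
  independently of $r$. Putting $K=\mathcal GZ$ and $N=\Pi Z$, we obtain
  \begin{equation*}
    Z=E+E\,\mathcal GZ-(\mathcal GZ)(\Pi Z).
  \end{equation*}
  By the contraction principle this has a small solution $Z$, which is
  holomorphic in $t$ and vanishes at $(0,0,t_0)$. Finally,
  $\mathcal D\log\det H=-\trace N$. The right side is a series in $zw$, and
  the left side contains no power of $zw$. So $\trace N=0$, and $N$ has the
  stated form.
\end{proof}

\section{The proof of Proposition~\ref{p.split}}\label{a.proof}

\paragraph{The glued spinor.}
Let $v^+$ be the family of $(n-1)$-spinors which attains $\rho^+$. Denote its
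parameter by $\omega\in\Rep_{n-1}$, and the first triple of $\omega$ by
$(M_0,\ell_0,\vartheta_0)$. By Lemma~\ref{l.three}, the $3$-spinor of the
splitting triple belongs to a family $v^-$ with exponents
$(\vartheta_1,\vartheta_2,\vartheta_0)$. Put
\begin{equation*}
  t=(\omega,\vartheta_1,\vartheta_2),\qquad t_0=(\rho^+,\theta_1,\theta_2),
  \qquad c=\tfrac14(\vartheta_0^2-1).
\end{equation*}
Throughout, $t$ is close to $t_0$. Since $\mu\ne1$, we have $c\ne0$.

For $v^+$ use a coordinate $z$ in which the end with exponent $\vartheta_0$
is $0$, and $\infty$ is not an end. For $v^-$ use a coordinate $\zeta=1/w$ in
which that end is $\infty$, and $0$ is not an end. If
$v^-=u_0+u_1/\zeta+\dots$ at infinity, then \eqref{c} in the coordinate $w$
gives $[u_0,u_1]=c$. So we can use the action of $\SL(2,\C)$ to arrange,
holomorphically in $t$, that
\begin{equation*}
  v^+=\begin{pmatrix}a^+(z)/z\\-b^+(z)\end{pmatrix},\quad
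  v^-=\begin{pmatrix}a^-(w)/\zeta\\-b^-(w)\end{pmatrix},\quad
  a^\pm(0)=1,\quad b^\pm(0)=c .
\end{equation*}
The four rational functions are finite at infinity, and
$b^+(\infty)=a^-(\infty)=0$. For small $\epsilon\ne0$ put $z=\epsilon\zeta$,
so that $zw=\epsilon$, and define
\begin{equation*}
  v=\begin{pmatrix}a/z\\-b\end{pmatrix},\qquad
  a=a^+(z)+a^-(w)-1,\qquad b=b^+(z)+b^-(w)-c .
\end{equation*}
Since $a$ vanishes at $z=0$ and $b$ vanishes at $z=\infty$, the spinor
$v\sqrt{dz}$ is holomorphic at these two points. It is an $n$-spinor. Its
first two ends come from $v^-$, and the others from $v^+$.

Fix a small $r>0$. On the \emph{outer region} $|z|\ge r$, the spinor is
holomorphic in $(t,\epsilon)$, also at $\epsilon=0$, where it equals $v^+$.
In the coordinate $\zeta$ it is
$\diag(\epsilon^{-1/2},\epsilon^{1/2})(a/\zeta,-b)^T$. The constant factor
does not affect the monodromy. Without it, the spinor is holomorphic in
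$(t,\epsilon)$ on the \emph{inner region} $|w|\ge r$, and equals $v^-$ at
$\epsilon=0$. On the \emph{neck} $|z|,|w|\le r$, the function $a$ is close to
$1$. Hence $v$ has no zeros for small $\epsilon$ if $v^+$ has none.

We may assume that $v^+$ is marked with the base point $z=r$ and $v^-$ with
the base point $w=r$, that the arcs to $z=0$ and $w=0$ are segments, and that
the other arcs lie in the outer and the inner region. Choose $L$ with
$\epsilon=e^L$. Join the two base points by the path along which $\log z$
moves linearly from $\log r$ to $L-\log r$. This gives a marking of $v$. As a
basis take the solutions which have the same values at $z=r$ as the given
basis for $v^+$. Then the triples $(M_j,\ell_j,\theta_j)$ of $v$ with $j\ge3$
are holomorphic in $(t,\epsilon)$, and equal those of $\omega$ at
$\epsilon=0$. The first two exponents are $\vartheta_j+O(\epsilon)$.

\paragraph{Passage through the neck.}
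The matrix $B$ in \eqref{B} is a holomorphic function of $(z,w,t)$, and
$B(0,0,t)$ has the eigenvalues $\pm\vartheta_0/2$. For fixed $\epsilon$, the
operator $z\,d/dz$ acts as $\mathcal D$. Apply Lemma~\ref{l.neck}, taking $r$
so small that it holds for $|z|,|w|<2r$. At $z=w=0$, equation \eqref{normal}
gives
\begin{equation}\label{delta}
  \mu+2\delta=\vartheta_0+O(\epsilon).
\end{equation}
Equation \eqref{B} has the fundamental matrices
\begin{align*}
  Y^+&=H\,z^Sz^{X^+},&
  X^+&=\begin{pmatrix}\delta&\alpha\\ \beta\epsilon^\mu&-\delta\end{pmatrix},\\
  Y^-&=H\,\zeta^S\zeta^{X^-},&
  X^-&=\begin{pmatrix}\delta&\alpha\epsilon^\mu\\ \beta&-\delta\end{pmatrix}.
\end{align*}
All powers of $\epsilon$ are defined by means of $L$. Since
$X^-=\epsilon^SX^+\epsilon^{-S}$, we have
\begin{equation}\label{transition}
  Y^+=Y^-\epsilon^S\epsilon^{X^+}
\end{equation}
along the chosen path. Near $z=r$ the matrix $Y^+$ is holomorphic in
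$(t,\epsilon)$, and near $w=r$ so is $Y^-$. (Recall that $\alpha=\beta=0$
unless $\mu$ is an integer.)

Let $C(t,\epsilon)$ be the holomorphic matrix which takes coordinates in our
basis to coordinates in the basis $Y^+$. At $\epsilon=0$, the first column of
$Y^+$ is $z^{\vartheta_0/2}He_1$. By \eqref{gauge} and \eqref{line}, this
means that $C(t,0)\ell_0=\C e_1$. Likewise, at $\epsilon=0$ the second column
of $Y^-$ spans the line of the end $\zeta=\infty$ of $v^-$.

By the definition of a splitting triple, the lines $\ell_1,\ell_2$ of $v$ and
the second eigenline of $M_1$ are therefore spanned, in the basis $Y^-$, by
vectors
\begin{equation*}
  (1,p_1)^T,\qquad(1,p_2)^T,\qquad(\eta,1)^T .
\end{equation*}
Here $p_1,p_2,\eta$ are holomorphic in $(t,\epsilon)$, and at $(t_0,0)$ we
have $p_1\ne p_2$ and $\eta=0$.

We claim that $\eta(t,0)$ has a simple zero along the hyperplane
\begin{equation}\label{wall}
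  \vartheta_1+\vartheta_2-\vartheta_0=\theta_1+\theta_2-\mu .
\end{equation}
Let $\epsilon=0$, and compute in the basis $Y^-$ modulo the ideal generated
by $\eta(t,0)$. Then $M_1e_2\equiv\lambda(\vartheta_1)^{-1}e_2$ and
$M_1M_2e_2=\lambda(\vartheta_0)^{-1}e_2$. So
$M_2e_2\equiv\lambda(\vartheta_1)\lambda(\vartheta_0)^{-1}e_2$. On
$(1,p_2)^T$ the matrix $M_2$ acts by $\lambda(\vartheta_2)$. As $\det M_2=1$,
the function $\eta(t,0)$ divides
$\lambda(\vartheta_1)\lambda(\vartheta_2)\lambda(\vartheta_0)^{-1}-1$. Near
$t_0$, the latter vanishes exactly on \eqref{wall}, to first order. Since
$\eta(t_0,0)=0$, the two functions differ by a unit. This proves the claim.

\paragraph{Asymptotics of the monodromy.}
Multiplying $H$ on the right by a constant diagonal matrix, we can make
$\alpha(t_0,0)$ as small as we like. So we may assume that $X^+$ and its upper
triangular part $X_0$ have operator norm at most $\mu/20$. Let
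$\Re L\to-\infty$ in the sector $|L|\le2|\Re L|$. Then, uniformly in $t$,
\begin{equation}\label{estimates}
  \|\epsilon^{\pm X^+}\|,\ \|\epsilon^{\pm X_0}\|,\ |\epsilon^{\pm\delta}|
  \le|\epsilon|^{-\mu/10},\qquad
  \epsilon^{\pm X^+}=\epsilon^{\pm X_0}+O(|\epsilon|^{4\mu/5}).
\end{equation}
The second estimate follows from
$\|e^A-e^{A'}\|\le\|A-A'\|\,e^{\max(\|A\|,\|A'\|)}$.

Since $\theta_k\notin\Z$ for some $k\ge3$, the lines $\ell_1$ and $\ell_2$
are among the local coordinates on $\Rep_n$ at $\rho$. Fix an affine
coordinate on $\mathbb{CP}^1$ which is finite at $\ell_0$, and let $\tau$ be
the coordinate of $\ell_2$ minus that of $\ell_1$. Then $\Sigma=\{\tau=0\}$
is a smooth hypersurface through $\rho$. Its points are parametrized by
\begin{equation*}
  \sigma=(\omega,\vartheta_1,\ell_*),
\end{equation*}
where $\ell_*\ne\ell_0$ is the second eigenline of $M_1$. Indeed, these data
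determine $M_1$ and $M_2=M_1^{-1}M_0$, and the second exponent is given by
\eqref{wall}. Extend $\sigma$ to local coordinates $(\sigma,\tau)$ on
$\Rep_n$.

Given $\sigma$ and $L$, we choose $\vartheta_2$ so that $\ell_*$ is the second
eigenline of the matrix $M_1$ of the glued spinor. The line $C\ell_*$ is
spanned by $(s,1)^T$ with $s$ bounded. By \eqref{estimates}, the first
component of $\epsilon^{X^+}(s,1)^T$ is $O(|\epsilon|^{-\mu/10})$, and the
second has modulus at least $\frac12|\epsilon|^{\mu/10}$. By
\eqref{transition}, our condition is that $\eta$ equals $\epsilon^\mu$ times
their quotient. It has the form
\begin{equation*}
  \eta(t,0)=O(\epsilon)+O(|\epsilon|^{4\mu/5}),
\end{equation*}
with a right side which is holomorphic in $(\sigma,\vartheta_2,L)$. By the
claim and Rouch\'e's theorem, it has a unique solution $\vartheta_2(\sigma,L)$
near $\theta_2$, for all $\sigma$ in a fixed small ball. This solution is
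holomorphic, and it converges to the value given by \eqref{wall}. Let
$\hat\rho(\sigma,L)$ be the framed monodromy of the resulting spinor.

By \eqref{transition} and \eqref{estimates}, the lines $\ell_1,\ell_2$ of
$\hat\rho$ are spanned by
\begin{equation*}
  \xi_j=C^{-1}\epsilon^{\delta}\epsilon^{-X^+}
  \begin{pmatrix}1\\p_j\epsilon^\mu\end{pmatrix}
  =C^{-1}\bigl(e_1+O(|\epsilon|^{\mu/2})\bigr).
\end{equation*}
Both converge to $\ell_0$. So $M_1$ converges to the matrix with eigenlines
$\ell_0,\ell_*$ and exponent $\vartheta_1$. Also $M_2$ converges, because the
product of all matrices is $I$. Hence $\hat\rho(\sigma,L)$ converges to the
point $\sigma\in\Sigma$. Moreover,
\begin{equation*}
  [\xi_1,\xi_2]=(p_2-p_1)\,\epsilon^{\mu+2\delta}/\det C .
\end{equation*}
Together with \eqref{delta} and $\epsilon L\to0$, this gives, in the
coordinates $(\sigma,\tau)$,
\begin{equation}\label{asymptotics}
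  \hat\rho(\sigma,L)=\bigl(\sigma+o(1),\ e^{T+o(1)}\bigr),\qquad
  T=\vartheta_0L+h(\sigma).
\end{equation}
Here $h$ is holomorphic. The error terms are holomorphic in $(\sigma,L)$ and
tend to zero uniformly.

\paragraph{Inversion.}
Use $(\sigma,T)$ as parameters, with $\sigma$ in the small ball, $|\Im T|<2\pi$,
and $\Re T$ large and negative. Since $\vartheta_0$ is close to $\mu>0$, the
corresponding $L$ lies in the sector. By \eqref{asymptotics}, the map
$(\sigma,T)\mapsto(\sigma(\hat\rho),\log\tau(\hat\rho))$ differs from the
identity by a holomorphic map which tends uniformly to zero as
$\Re T\to-\infty$.

Consider a point $(\sigma',T')$ with $\sigma'$ in the concentric ball of half
the radius, $|\Im T'|\le\pi$ and $\Re T'<-R$. If $R$ is large, then by the
Cauchy estimates the error and its derivative are small on a ball of fixed
radius around this point. By the contraction principle, the map has a
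holomorphic right inverse near $(\sigma',T')$. Thus every point
$(\sigma',\tau')$ with $0<|\tau'|<e^{-R}$ is attained by the glued spinors.
These have no zeros if the spinors $v^+$ have none. \qed

\end{document}
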